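\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage{a4wide}

\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\fmod}{mod}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Cluster structures and reachability]{Cluster structures and reachability from a directed cluster-tilting subcategory}
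\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen proved that an algebraic 2-Calabi-Yau category with a directed cluster-tilting subcategory has a cluster structure. In the case of countable rank, they also found a cluster-tilting subcategory from which all rigid objects are reachable, and hence a cluster map defined on all rigid objects.

We give short proofs of both theorems, without assuming that the category is algebraic. Loops and 2-cycles are excluded directly by the Happel-Ringel lemma, with no reduction to finite rank. The subcategory in the second theorem is obtained as an increasing union of finite pieces, with no use of thread quivers or triangulations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} can be modeled on 2-Calabi-Yau triangulated categories, with cluster-tilting subcategories in the role of clusters \cite{BMRRT,BIRS}. Two questions arise for such a model. The first is whether categorical mutation follows quiver mutation, that is, whether the category has a \emph{cluster structure}. The second is whether all rigid objects can be reached from one cluster by finitely many mutations, so that the cluster algebra accounts for all of them.

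For the cluster category of a finite acyclic quiver, both answers are positive \cite{BMRRT,BMR}. In infinite rank, cluster structures were found for the infinite Dynkin types in \cite{HJ,LP,Yang}. \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR} then treated all algebraic 2-Calabi-Yau categories with a \emph{directed} cluster-tilting subcategory, meaning one without cycles of nonzero noninvertible morphisms between indecomposables. Their work settled a conjecture of Liu and Paquette \cite{LP}.

Our purpose is to give simpler proofs of their answers to the two questions. Throughout, $\CC$ is an essentially small Hom-finite Krull-Schmidt 2-Calabi-Yau triangulated category over an algebraically closed field $k$. The main theorem is the following (Theorem \ref{thm:structure} in the text). For algebraic $\CC$, it is \cite[Theorem 1.2]{SvR}.

\begin{theorem}\label{intro:structure}
Suppose that some cluster-tilting subcategory of $\CC$ is directed. Then the quivers of all cluster-tilting subcategories are free of loops and 2-cycles, and these subcategories form a cluster structure.
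\end{theorem}

In infinite rank, the rigid objects that can be reached depend on the starting point. The second theorem says that there is a starting point which reaches all of them (Theorem \ref{thm:reach} and Corollary \ref{cor:map} in the text). It contains \cite[Theorem 1.3]{SvR}, whose proof in \cite[\S9]{SvR} assumes that $\CC$ is algebraic.

\begin{theorem}\label{intro:reach}
Suppose that $\CC$ has a directed cluster-tilting subcategory $\TT$ with $\ind\TT$ countable. Then $\CC$ has a locally bounded cluster-tilting subcategory $\VV$, with $\ind\VV$ countable, such that
\begin{enumerate}
\item all rigid objects of $\CC$ are reachable from $\VV$, and
\item there is a cluster map with values in $\bQ(x_V)_{V\in\ind\VV}$ which is defined on all rigid objects.
\end{enumerate}
\end{theorem}

We now compare our arguments with those of \cite{SvR}, which are the only earlier proofs known to us.

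\subsection{Cluster structures}
By \cite{BIRS}, the content of Theorem \ref{intro:structure} is the absence of loops and 2-cycles. The proof in \cite{SvR} first develops Bongartz completions for subcategories. It then uses torsion classes and perpendicular categories to show that every Iyama-Yoshino reduction again has a directed cluster-tilting subcategory. The recognition theorem of Keller and Reiten \cite{KR08} identifies the reductions of finite rank with cluster categories of quivers, and for these the result is quoted from \cite{BMR}.

We use none of these steps, and we do not assume the finite rank case. A radical endomorphism of a rigid indecomposable factors through both $\TT$ and $\TT[1]$, and this excludes loops. A 2-cycle gives a common summand of the middle terms of two exchange triangles, and this is excluded by the two exact sequences that the triangles induce in $\fmod\TT$. Both arguments rest on the Happel-Ringel lemma \cite{HR}.

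\subsection{Reachability}
In \cite[\S\S6--9]{SvR}, the subcategory $\VV$ is constructed by describing $\TT$ by a thread quiver, classifying the cluster-tilting subcategories attached to a thread by triangulations of a cyclically ordered set, transporting suitable triangulations to a reduction of $\CC$, and checking that their lift to $\CC$ is locally bounded.

We replace this by two observations. First, any two rigid objects lie in cluster-tilting subcategories which are connected by mutations. Second, a finite sequence of mutations depends on only finitely many indecomposables of the subcategory at which it starts. We can therefore treat the rigid objects one at a time, fixing a finite part of $\VV$ at each step.

\subsection{Relation to earlier work}
The results that we quote are stated in \S\ref{sec:prelim}, and all of them predate \cite{SvR}. Theorem \ref{intro:structure} needs only the general facts in \S\ref{sub:ct} and \S\ref{sub:mutation}. For Theorem \ref{intro:reach} we also use, as \cite{SvR} does, that the exchange graph of a finite acyclic quiver is connected.

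Two arguments are taken from \cite{SvR} and are given in full, in condensed form: the proof that $\fmod\TT$ is hereditary (Theorem \ref{thm:hereditary}) and the construction in Lemma \ref{lem:cofinite}. Lemma \ref{lem:local} is a variant of the argument used in \cite[\S7]{BMRRT} to recognize exchange pairs. Our induction in \S\ref{sec:maps} can be viewed as a categorical counterpart of the inductive construction of locally finite triangulations in \cite[\S6]{SvR}. The classification results of \cite{SvR} are of independent interest, and we do not reprove them.

\section{Preliminaries}\label{sec:prelim}

Subcategories are full and closed under isomorphisms, finite sums and summands. We write $\ind\UU$ for a set of representatives of the indecomposables of $\UU$. For $F\in\UU$, we let $\UU\setminus F$ be the subcategory of objects of $\UU$ having no indecomposable summand in common with $F$. We call $\UU$ \emph{locally bounded} if each of its objects has nonzero morphisms to or from only finitely many objects of $\ind\UU$.

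Put $\Ext^1(X,Y)=\Hom(X,Y[1])$. The 2-Calabi-Yau property says that $\Ext^1(X,Y)$ and $\Ext^1(Y,X)$ are naturally dual. In particular, they vanish together. The same duality shows:
\begin{equation}\label{eq:serre}
\text{if $f\colon V\to U[2]$ is nonzero, then $fh\neq0$ for some $h\colon U\to V$.}
\end{equation}

\subsection{Cluster-tilting subcategories}\label{sub:ct}
An object or subcategory is \emph{rigid} if $\Ext^1$ vanishes on it. A subcategory $\TT$ is \emph{cluster-tilting} if it is functorially finite and equal to $\TT^{\perp_1}=\{X\mid\Ext^1(\TT,X)=0\}$. The shifts of $\TT$ are then cluster-tilting as well, and $\TT\cap\TT[1]=0$. We write $\fmod\TT$ for the category of finitely presented $\TT$-modules.

\begin{proposition}\label{prop:ct}
Let $\TT\subseteq\CC$ be cluster-tilting.
\begin{enumerate}
\item \cite[\S2.1]{KR07} Each $X\in\CC$ lies in a triangle $T_1\to T_0\to X\to T_1[1]$ with $T_0,T_1\in\TT$.
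\item \cite[\S2.1]{KR07} The category $\fmod\TT$ is abelian, and the homological functor $H\colon X\mapsto\Hom(-,X)|_\TT$ induces an equivalence $\CC/[\TT[1]]\to\fmod\TT$. There are enough projectives and enough injectives; they are given by $H(\TT)$ and $H(\TT[2])$, respectively.
\item \cite[\S\S2.2, 2.3]{DK} If $X$ is rigid, then $T_0$ and $T_1$ in (1) can be chosen without a common indecomposable summand. They determine $X$ up to isomorphism among rigid objects.
\end{enumerate}
\end{proposition}

Thus $H$ is full, and $Hf=0$ exactly when $f$ factors through $\TT[1]$. On indecomposables outside $\TT[1]$, the functor $H$ preserves indecomposability and reflects isomorphisms.

\subsection{Mutation}\label{sub:mutation}
Let $\UU$ be cluster-tilting. We use the following facts from \cite[Theorems 5.1 and 5.3]{IY} and \cite[Lemma 4.1]{JP}.

For $F\in\UU$, the subcategory $\UU\setminus F$ is functorially finite. The cones of the left $\add F$-approximations of the objects of $\UU$ form a cluster-tilting subcategory containing $F$.

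For $X\in\ind\UU$, there is a unique indecomposable $X^*\not\cong X$ such that $\UU^*=\add((\UU\setminus X)\cup\{X^*\})$ is cluster-tilting. This is the \emph{mutation} of $\UU$ at $X$. There are nonsplit \emph{exchange triangles}
\begin{equation}\label{eq:exchange}
X\xrightarrow{a}D\xrightarrow{b}X^*\xrightarrow{\delta^*}X[1]
\qquad\text{and}\qquad
X^*\xrightarrow{c}E\xrightarrow{d}X\xrightarrow{\delta}X^*[1],
\end{equation}
in which $a,c$ are minimal left and $b,d$ are minimal right $(\UU\setminus X)$-approximations. An object is \emph{reachable} from $\UU$ if it lies in a subcategory obtained from $\UU$ by finitely many mutations.

The \emph{quiver} of $\UU$ has vertex set $\ind\UU$ and $\dim\rad_\UU(X,Y)/\rad^2_\UU(X,Y)$ arrows from $X$ to $Y$. The cluster-tilting subcategories form a \emph{cluster structure} if, in addition to the exchange properties above, their quivers have no loops or 2-cycles and change under mutation by the Fomin-Zelevinsky rule.

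\begin{theorem}[{\cite[Theorem II.1.6]{BIRS}}]\label{thm:birs}
If $\CC$ has cluster-tilting subcategories and none of their quivers has a loop or a 2-cycle, then they form a cluster structure.
\end{theorem}

\subsection{Reductions and finite rank}\label{sub:reduction}
Let $\ZZ\subseteq\CC$ be rigid and functorially finite. By \cite[\S4]{IY}, the \emph{Iyama-Yoshino reduction} $\CC_{[\ZZ]}=\ZZ^{\perp_1}/[\ZZ]$ is a 2-Calabi-Yau triangulated category, with the same groups $\Ext^1$ as in $\CC$. Its cluster-tilting subcategories correspond bijectively to those of $\CC$ which contain $\ZZ$, compatibly with mutation.

\begin{proposition}[\cite{AIR,BMRRT}]\label{prop:finite}
Suppose that $\add F\subseteq\CC$ is cluster-tilting and that $\Lambda=\End F$ is hereditary. Then every rigid object lies in a cluster-tilting subcategory, and any two cluster-tilting subcategories are connected by finitely many mutations.
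\end{proposition}

\begin{proof}
For the cluster category of $\Lambda$, this is \cite[Propositions 3.2 and 3.5]{BMRRT}; see also \cite{Hub}. In general, each cluster-tilting subcategory of $\CC$ has an additive generator \cite[\S2.6]{DK}. By \cite[Theorem 4.1]{AIR}, the basic rigid objects of $\CC$ correspond to the basic $\tau$-rigid pairs over $\Lambda$, compatibly with direct summands, and the cluster-tilting objects correspond to the support $\tau$-tilting pairs. Both assertions therefore depend only on $\Lambda$.
\end{proof}

\subsection{Cluster maps}
We use the Caldero-Chapoton map in the form given by J{\o}rgensen and Palu.

\begin{theorem}[{\cite[Propositions 1.9, 1.10 and Theorem 2.3]{JP}}]\label{thm:jp}
Suppose that the cluster-tilting subcategories of $\CC$ form a cluster structure, and let $\VV$ be one of them. To each $X$ for which $\Ext^1(-,X)|_\VV$ has finite length one can assign an element $\rho_\VV(X)\in\bQ(x_V)_{V\in\ind\VV}$, depending only on the isomorphism class of $X$, so that
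\begin{enumerate}
\item $\rho_\VV(V)=x_V$ for $V\in\ind\VV$,
\item $\rho_\VV(X\oplus Y)=\rho_\VV(X)\rho_\VV(Y)$, and
\item $\rho_\VV(X)\rho_\VV(Y)=\rho_\VV(B)+\rho_\VV(B')$ if $\dim\Ext^1(X,Y)=1$ and the triangles $X\to B\to Y\to X[1]$ and $Y\to B'\to X\to Y[1]$ are nonsplit.
\end{enumerate}
On the additive closure of the objects reachable from $\VV$, the map $\rho_\VV$ is a cluster map in the sense of \cite{BIRS}.
\end{theorem}

\section{Directed cluster-tilting subcategories}

In this section, we collect the consequences of directedness for the functor $H\colon\CC\to\fmod\TT$.

\begin{definition}
A \emph{cycle} of length $n\geq1$ is a sequence $X_0\to X_1\to\dots\to X_n=X_0$ of nonzero noninvertible morphisms between indecomposables, which need not be distinct. A Krull-Schmidt category without cycles is \emph{directed}.
\end{definition}

The following result is \cite[Theorem 1.1]{SvR}, which extends a result of \cite{KR08}. We follow the proof given in \cite[\S3]{SvR}.

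\begin{theorem}\label{thm:hereditary}
Let $\TT\subseteq\CC$ be a cluster-tilting subcategory without cycles of length three. Then $\fmod\TT$ is hereditary and has Serre duality, and $\TT$ is directed.
\end{theorem}

\begin{proof}
Let $X\in\ind\TT$, with exchange triangles \eqref{eq:exchange}. A nonzero radical endomorphism of $X$, repeated three times, would be a cycle. Hence every radical morphism in $\TT$ starting at $X$ factors through $a$. Moreover $cb=0$: a nonzero component $D'\to E'$ between indecomposable summands is noninvertible, as it factors through $X^*$, and by minimality of $a$ and $d$ it would give a cycle $X\to D'\to E'\to X$.

It follows that $a$ is an epimorphism in $\TT$. Indeed, if $g\colon D\to T$ satisfies $ga=0$, with $T\in\TT$, then $g=hb$ for some $h$. As $\Hom(X[-1],T)=0$, the map $h$ factors through $c$, and so $g=0$.

Let $T_2\xrightarrow{u}T_1\xrightarrow{v}T_0$ induce the start of a minimal projective resolution in $\fmod\TT$, and suppose that $i\colon X\to T_2$ is the inclusion of an indecomposable summand. The map $ui$ is radical, so $ui=ja$ for some $j$. From $vja=0$ we get $vj=0$, so $j=uj'$ for some $j'$. Now $u(i-j'a)=0$, and minimality implies that $i-j'a$ is radical. Then $i$ is radical, a contradiction. Hence $T_2=0$, and $\fmod\TT$ is hereditary.

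All objects of $\fmod\TT$ now have finite projective and injective resolutions. The Nakayama equivalence $HT\mapsto H(T[2])$ from projectives to injectives therefore induces a Serre functor on $D^b(\fmod\TT)$. Finally, nonzero maps between indecomposable projectives are monomorphisms, so a cycle in $\TT$ would compose to a nilpotent monomorphism. This is impossible.
\end{proof}

The second part of the next lemma is the Happel-Ringel lemma \cite[Lemma 4.1 and Corollary 4.2]{HR}, transported to $\CC$. We recall their argument.

\begin{lemma}\label{lem:hr}
Let $\TT\subseteq\CC$ be a directed cluster-tilting subcategory, and let $X,Y\in\CC$ be indecomposable.
\begin{enumerate}
\item If $X\notin\TT$, then $Hf=0$ for every $f\colon X\to T$ with $T\in\TT$.
\item If $X\oplus Y$ is rigid and $f\colon X\to Y$ and $g\colon Y\to X$ are noninvertible, then $Hf=0$ or $Hg=0$. In particular, if also $X\not\cong Y$, then $\Hom(HX,HY)=0$ or $\Hom(HY,HX)=0$.
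\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $Hf$ is projective, and hence a summand of $HX$. But $HX$ is either zero or indecomposable and nonprojective.

(2) Let $N=X\oplus Y$ and take a triangle $T_1\to T_0\to N\to T_1[1]$ with $T_i\in\TT$. It induces a projective presentation of $HN$. Since $\Hom(N[-1],N)=0$, the map $\Hom(T_0,N)\to\Hom(T_1,N)$ is onto. Thus $\Ext^1(HN,HN)=0$ in $\fmod\TT$.

Let $\varphi\colon M\to M'$ be a nonzero map between indecomposable summands of $HN$, with image $I$. By heredity, the extension $0\to I\to M'\to M'/I\to0$ is the pushout along $M\to I$ of an extension $0\to M\to L\to M'/I\to0$. The resulting sequence $0\to M\to I\oplus L\to M'\to0$ splits. As $\End M$ is local, one of $M\to I$ and $M\to L$ is a split monomorphism. In the first case $\varphi$ is a monomorphism. In the second case $I\to M'$ splits, so $\varphi$ is an epimorphism.

In particular, the nilpotent endomorphisms $H(gf)$ and $H(fg)$ vanish. If $Hf\neq0$, then $Hf$ is a monomorphism or an epimorphism, and either way $Hg=0$.
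\end{proof}

\section{Cluster structures}

From now on, $\TT$ is a directed cluster-tilting subcategory of $\CC$. Its shifts are directed too, so Lemma \ref{lem:hr} applies to each of them. In this section, we fix an arbitrary cluster-tilting subcategory $\UU$ and an object $X\in\ind\UU$, with exchange triangles \eqref{eq:exchange}. We begin with loops.

\begin{proposition}\label{prop:loops}
Every radical endomorphism $r$ of $X$ factors through $\UU\setminus X$, and thus satisfies $\delta r=0$. Moreover, $\Ext^1(X,X^*)=k\delta$ and $\Ext^1(X^*,X)=k\delta^*$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:hr}(2) with $f=g=r$, once for $\TT$ and once for $\TT[-1]$. It shows that $r$ factors through $\TT[1]$ and through $\TT$. Taking a direct sum, we find a single $T\in\TT$ such that $r$ factors through both $T[1]$ and $T$.

Proposition \ref{prop:ct}(3), applied to $\UU$ and the rigid object $T[1]$, gives a triangle
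\[T\to U_1\to U_0\to T[1]\]
in which $U_0,U_1\in\UU$ have no common indecomposable summand. Since $\UU$ is rigid, every map $X\to T[1]$ factors through $U_0$, and every map $T\to X$ factors through $U_1$. So $r$ factors through both $U_0$ and $U_1$, and at least one of these lies in $\UU\setminus X$.

It follows that $r$ factors through $d$, whence $\delta r=0$. Composition with $\delta$ maps $\End X$ onto $\Ext^1(X,X^*)$, because $\Ext^1(X,E)=0$. Therefore $\Ext^1(X,X^*)=k\delta$. The same argument for $X^*\in\UU^*$ gives the last equality.
\end{proof}

\begin{proposition}\label{prop:twocycles}
The objects $D$ and $E$ have no common indecomposable summand.
\end{proposition}

\begin{proof}
Suppose that $Y$ is one. Then $X\oplus Y$ and $X^*\oplus Y$ are rigid, and $Y$ is isomorphic to neither $X$ nor $X^*$. Replacing $\TT$ by $\TT[1]$ if necessary, we may assume that $HY\neq0$.

At least one of $H\delta$ and $H\delta^*$ vanishes. Indeed, suppose that $\delta t\neq0$ for some $t\colon T\to X$ with $T\in\TT$. Then $t$ induces a nonzero map $\Ext^1(X,X^*)\to\Ext^1(T,X^*)$. Its dual $\Ext^1(X^*,T)\to\Ext^1(X^*,X)=k\delta^*$ is nonzero too, so $\delta^*$ factors through $T[1]$. As the situation is symmetric in $X$ and $X^*$, we may assume that $H\delta=0$. We obtain exact sequences
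\[HX^*\xrightarrow{Hc} HE\to HX\to0\qquad\text{and}\qquad HX\to HD\to HX^*.\]

If $\Hom(HX^*,HY)$ were zero, the projection $HE\to HY$ would factor through $HX$. Then $HY$ would be a summand of $HX$, forcing $Y\cong X$. So $\Hom(HX^*,HY)\neq0$, and Lemma \ref{lem:hr}(2) gives
\begin{equation}\label{eq:first}
\Hom(HY,HX^*)=0.
\end{equation}
By the second sequence, the summand $HY$ of $HD$ now lies in the image of $HX$. So $\Hom(HX,HY)\neq0$, and Lemma \ref{lem:hr}(2) gives
\begin{equation}\label{eq:second}
\Hom(HY,HX)=0.
\end{equation}

We have also shown that $HX\neq0$, that is, $X[-1]\notin\TT$. Since $H\delta=0$, the map $\delta[-1]\colon X[-1]\to X^*$ factors through $\TT$, and so $H(\delta[-1])=0$ by Lemma \ref{lem:hr}(1). Thus $Hc$ is a monomorphism, and $HE$ is an extension of $HX$ by $HX^*$. Now \eqref{eq:first} and \eqref{eq:second} yield $\Hom(HY,HE)=0$, although $HY$ is a nonzero summand of $HE$.
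\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:structure}
If $\CC$ has a directed cluster-tilting subcategory, then no cluster-tilting subcategory $\UU$ has a loop or a 2-cycle in its quiver. Consequently, the cluster-tilting subcategories form a cluster structure.
\end{theorem}

\begin{proof}
Let $X\in\ind\UU$. By Proposition \ref{prop:loops} we have $\rad_\UU(X,X)=\rad_\UU^2(X,X)$, so there is no loop at $X$. Let $Y\in\ind\UU$ be different from $X$. Every map $X\to Y$ factors through the radical map $a\colon X\to D$, so an arrow $X\to Y$ makes $Y$ a summand of $D$. Dually, an arrow $Y\to X$ makes $Y$ a summand of $E$. By Proposition \ref{prop:twocycles}, the two arrows cannot both exist. The last assertion follows from Theorem \ref{thm:birs}.
\end{proof}

\section{Connecting two rigid objects}

In this section, we connect any two rigid objects by mutations. We need only one kind of Iyama-Yoshino reduction, in which a finite part of $\TT$ becomes cluster-tilting. Directedness is then inherited for a trivial reason. The construction comes from the proof of \cite[Lemma 4.7]{SvR}.

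\begin{lemma}\label{lem:cofinite}
For each $Y\in\CC$, there are a cluster-tilting subcategory $\UU$ and an object $F\in\UU\cap\TT$ such that $\Ext^1(\UU\setminus F,Y)=0$.
\end{lemma}

\begin{proof}
Choose triangles
\[T_1\to T_0\to Y\to T_1[1]\qquad\text{and}\qquad F_1\to F_0\to T_1[2]\to F_1[1]\]
with $T_i,F_i\in\TT$, and put $F=T_0\oplus F_0\oplus F_1$. Let $\UU$ be the cluster-tilting subcategory formed by the cones of the left $\add F$-approximations of objects of $\TT$ (see \S\ref{sub:mutation}).

Let $Z\in\UU\setminus F$ be indecomposable. It lies in a triangle $T\to F'\to Z\to T[1]$ with $T\in\TT$ and $F'\in\add F$. The last map is nonzero because $Z\notin\add F$, and hence $Z\notin\TT$. Since $\Ext^1(Z,F_1)=0$, any map $Z\to T_1[2]$ factors through $F_0$. By Lemma \ref{lem:hr}(1) it then factors through $\TT[1]$, and so it vanishes, as $\Hom(\TT[1],T_1[2])=0$. Thus both ends of the exact sequence
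\[\Ext^1(Z,T_0)\to\Ext^1(Z,Y)\to\Hom(Z,T_1[2])\]
are zero.
\end{proof}

\begin{proposition}\label{prop:two}
For any rigid objects $R$ and $X$, there is a cluster-tilting subcategory which contains $R$ and from which $X$ is reachable.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cofinite} to $Y=R\oplus X$, and put $\ZZ=\UU\setminus F$. In the reduction $\CC_{[\ZZ]}$, both $R$ and $X$ are rigid and $\add F$ is cluster-tilting. A cycle in this subcategory would lift to a cycle in $\TT$. By Theorem \ref{thm:hereditary}, the endomorphism algebra of $F$ in $\CC_{[\ZZ]}$ is therefore hereditary. Proposition \ref{prop:finite} gives cluster-tilting subcategories of $\CC_{[\ZZ]}$ which contain $R$ and $X$, respectively, and a sequence of mutations between them. This sequence lifts to $\CC$ by \S\ref{sub:reduction}.
\end{proof}

\section{Reachability and cluster maps}\label{sec:maps}

In this section, we prove Theorem \ref{intro:reach}. We first show that the reachability of an object from $\UU$ is guaranteed by a finite part of $\UU$, and then assemble $\VV$ from such parts.

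\subsection{Mutation is local}
For triangulations of a polygon, the next lemma says that the flip of a diagonal depends only on the surrounding quadrilateral; compare \cite[\S7]{BMRRT}.

\begin{lemma}\label{lem:local}
Let $\UU$ be cluster-tilting and let $X\in\ind\UU$, with exchange triangles \eqref{eq:exchange}.
\begin{enumerate}
\item If $V\not\cong X$ is indecomposable and $\Ext^1(V,D\oplus E)=0$, then $\Ext^1(V,X^*)=0$.
\item In every cluster-tilting subcategory $\VV$ containing $X\oplus D\oplus E$, mutation at $X$ replaces $X$ by $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the maps
\[\Hom(V,X)\to\Hom(V,X^*[1])\to\Hom(V,X[2])\]
induced by $\delta$ and $\delta^*[1]$. The first is surjective because $\Ext^1(V,E)=0$, and the second is injective because $\Ext^1(V,D)=0$. It suffices to show that their composite is zero. Let $g\colon V\to X$. For every $h\colon X\to V$, the endomorphism $gh$ is radical, so $\delta gh=0$ by Proposition \ref{prop:loops}. Now \eqref{eq:serre} shows that $\delta^*[1]\,\delta g=0$.

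(2) By (1) we have $\Ext^1(\VV\setminus X,X^*)=0$. So the right minimal map $d\colon E\to X$ is also a right $(\VV\setminus X)$-approximation, and the second triangle in \eqref{eq:exchange} is an exchange triangle for $\VV$.
\end{proof}

\begin{definition}\label{def:encloses}
A rigid object $R$ \emph{encloses} an object $Y$ if
\begin{enumerate}
\item[(a)] every indecomposable $V\notin\add R$ with $\Ext^1(V,R)=0$ satisfies $\Ext^1(V,Y)=0$, and
\item[(b)] $Y$ is reachable from every cluster-tilting subcategory containing $R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:encloses}
If $Y$ is reachable from a cluster-tilting subcategory $\UU$, then some $R\in\UU$ encloses $Y$.
\end{lemma}

\begin{proof}
We use induction on the number of mutations. If $Y\in\UU$, take $R=Y$. Otherwise, let the first mutation be at $X$, with exchange triangles \eqref{eq:exchange}. By induction, $Y$ is enclosed by some $R^*\in\UU^*$. Write $R^*=R'\oplus(X^*)^m$ with $R'\in\UU\setminus X$, and put
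\[R=R'\oplus X\oplus D\oplus E\in\UU.\]

Let $V\notin\add R$ be indecomposable with $\Ext^1(V,R)=0$. Lemma \ref{lem:local}(1) gives $\Ext^1(V,R^*)=0$. Also $V\not\cong X^*$, because $\Ext^1(X^*,X)\neq0$, and so $V\notin\add R^*$. Hence $\Ext^1(V,Y)=0$, which proves (a). If a cluster-tilting subcategory contains $R$, then its mutation at $X$ contains $R^*$ by Lemma \ref{lem:local}(2). This proves (b).
\end{proof}

\subsection{Construction of the cluster-tilting subcategory}

\begin{theorem}\label{thm:reach}
Suppose that $\CC$ has a directed cluster-tilting subcategory $\TT$ with $\ind\TT$ countable. Then there is a cluster-tilting subcategory $\VV$, with $\ind\VV$ countable, such that
\begin{enumerate}
\item all rigid objects are reachable from $\VV$, and
\item for each $Y\in\CC$, we have $\Hom(V,Y)=0=\Hom(Y,V)$ for all but finitely many $V\in\ind\VV$.
\end{enumerate}
In particular, $\VV$ is locally bounded.
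\end{theorem}

\begin{proof}
By Proposition \ref{prop:ct}(3), the rigid objects can be listed up to isomorphism as $Y_1,Y_2,\dots$. We choose $R_1,R_2,\dots$ such that, for each $n$, the object $R_1\oplus\dots\oplus R_n$ is rigid and $R_n$ encloses $Y_n$. Given $R_1,\dots,R_{n-1}$, Proposition \ref{prop:two} provides a cluster-tilting subcategory which contains them and from which $Y_n$ is reachable. Lemma \ref{lem:encloses} then provides $R_n$ in this subcategory. Put
\[\VV=\add\{R_1,R_2,\dots\}.\]
This subcategory is rigid, and $\ind\VV$ is countable.

By Definition \ref{def:encloses}(a), an object $V\in\ind\VV$ with $\Ext^1(V,Y_n)\neq0$ is one of the finitely many summands of $R_n$. Any $Y\in\CC$ lies in a triangle $T_1\to T_0\to Y\to T_1[1]$ with $T_i\in\TT$, which gives an exact sequence
\[\Ext^1(V,T_0[-1])\to\Hom(V,Y)\to\Ext^1(V,T_1).\]
As $T_0[-1]$ and $T_1$ are rigid, $\Hom(V,Y)$ vanishes for all but finitely many $V\in\ind\VV$. So does $\Hom(Y,V)$, being dual to $\Hom(V,Y[2])$. This proves (2). Since $\CC$ is Hom-finite, it follows that $\VV$ is functorially finite.

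Suppose that an indecomposable $V\in\VV^{\perp_1}$ does not lie in $\VV$. By Definition \ref{def:encloses}(a), we have $\Ext^1(V,Y_n)=0$ for all $n$. In particular, $\Ext^1(V,\TT)=0=\Ext^1(V,\TT[1])$, so $V\in\TT\cap\TT[1]=0$, a contradiction. Hence $\VV=\VV^{\perp_1}$, and $\VV$ is cluster-tilting. Now (1) holds by Definition \ref{def:encloses}(b).
\end{proof}

\begin{corollary}\label{cor:map}
For $\VV$ as in Theorem \ref{thm:reach}, the map $\rho_\VV$ is defined on all of $\Ob\CC$, and it restricts to a cluster map on the additive closure of the rigid objects.
\end{corollary}

\begin{proof}
Theorem \ref{thm:jp} applies by Theorem \ref{thm:structure}. By Theorem \ref{thm:reach}, the module $\Ext^1(-,Y)|_\VV$ has finite length for every $Y\in\CC$, and all rigid objects are reachable from $\VV$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:reach} uses directedness only through Propositions \ref{prop:loops} and \ref{prop:two}. Suppose that $\CC$ has a cluster-tilting subcategory with countably many indecomposables, and that no cluster-tilting subcategory has a loop. The same proof then shows that if any two rigid objects are reachable from a common cluster-tilting subcategory, then all rigid objects are reachable from a single one.
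\end{remark}

\end{document}
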